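\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ps}{[\![z]\!]}
\newcommand{\ls}{(\!(z)\!)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Trace rings and $D$-bialgebra structures on power series algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abedin's classification of non-degenerate $D$-bialgebra
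structures on $A\ps$, where $A$ is a central simple algebra. One ring of traces
replaces the sheaves on projective curves of the original proof.

If $A$ is unital, the argument gives more: every solution of the associated
Yang--Baxter equation is rational or quasi-rational up to equivalence. This
confirms a conjecture of Abedin, and it applies to all finite-dimensional simple
Jordan algebras over an algebraically closed field of characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and motivation}
Any algebra with a comultiplication has a classical double. Following Zhelyabin
\cite{Zhe}, the pair is a $D$-bialgebra in a category of algebras if its double
belongs to that category. For Lie algebras one obtains Lie bialgebras. For
associative algebras one obtains, up to a flip, the balanced infinitesimal
bialgebras of Aguiar \cite{Agu}.

For a simple Lie algebra $\mathfrak g$, the doubles of $\mathfrak g\ps$ were found
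in \cite{MSZ} and the bialgebra structures in \cite{AMSZ}. Abedin \cite{Abe}
extended this theory to central simple algebras $A$ with an invariant form $\beta$.
Let $\gamma\in A\otimes A$ be the tensor dual to $\beta$. The non-degenerate
structures on $A\ps$ are the maps
\[
\delta_r(a)=r(x,y)a(x)^{(1)}-a(y)^{(2)}r(x,y),
\]
where
\begin{equation}\label{eq:r}
r(x,y)=\frac{\lambda(x)y^n\gamma}{x-y}+t(x,y),\qquad
\lambda\in\Bbbk\ps^\times,\quad t\in(A\otimes A)[\![x,y]\!],
\end{equation}
solves the $A$-classical Yang--Baxter equation ($A$-CYBE)
\begin{equation}\label{eq:cybe}
r^{13}r^{12}-r^{12}r^{23}+r^{23}r^{13}=0 .
\end{equation}

The central theorem of \cite{Abe} says that for unital $A$, under an admissibility
hypothesis, $r$ is equivalent to a trigonometric, rational, quasi-trigonometric or
quasi-rational solution. Its proof builds a sheaf of algebras on a projective curve
and bounds the genus by Riemann--Roch. It then passes to a plane cubic in three
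separate cases, and uses a geometric $r$-matrix and twisted loop algebras. For
matrix algebras, a further analysis in the style of Belavin and Drinfeld removes
the two trigonometric cases. Abedin conjectured that these cases never occur.

\subsection*{Content and results}
We prove all three main theorems of \cite{Abe} without these constructions and
without using any result of that paper. Section \ref{sec:setting} fixes the
setting. Our \emph{(strongly) admissible} algebras include all the (strongly)
geometrically admissible algebras of \cite{Abe}.

A non-degenerate structure determines a subalgebra $U\subseteq A\ls$. In Section
\ref{sec:doubles} we consider the ring $N\subseteq\Bbbk\ls$ generated by the traces
of the operators that preserve $U$. We show that $N\cap z\Bbbk\ps=0$, and the first
theorem follows in a few lines.

\begin{maintheorem}\label{thmA}
Let $(A,\beta)$ be admissible over a field of characteristic $0$, for instance a
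central simple Lie, associative or Jordan algebra. Every non-degenerate topological
$D$-bialgebra $(A\ps,\delta)$ has double $A\ls\times A[z]/z^nA[z]$ with $n\le2$.
\end{maintheorem}

For Lie algebras this goes back to \cite{MSZ}. Our lemma on $N$ takes the place of
Ostapenko's theorem on multipliers \cite{Ost}, on which the geometric method of
\cite{Abe21,Abe} rests. It uses the fact, due to Razmyslov and Zubrilin, that
alternating polynomials absorb traces; see \cite{AGPR}.

Section \ref{sec:cybe} derives the known correspondence between bialgebras and
solutions of \eqref{eq:cybe} from a residue formula. Section \ref{sec:unital}
contains the main result.

\begin{maintheorem}\label{thmB}
Let $(A,\beta)$ be unital and strongly admissible over an algebraically closed
field of characteristic $0$, for instance a simple associative or Jordan algebra.
Every non-degenerate topological $D$-bialgebra structure on $A\ps$ is isomorphic to
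$\delta_r$ for a solution $r$ of the $A$-CYBE of exactly one of the forms
\[
\frac{\gamma}{x-y}+t(x,y)\quad\text{(rational)},\qquad
\frac{y^2\gamma}{x-y}+t(x,y)\quad\text{(quasi-rational)},
\]
with $t\in(A\otimes A)[x,y]$. Every solution \eqref{eq:r} is equivalent to one of
these. Trigonometric and quasi-trigonometric solutions do not exist.
\end{maintheorem}

This is \cite[Theorem B]{Abe} together with the conjecture. The proof has three
steps. The unit forces $N=\Bbbk[u]$. In the two trigonometric cases, it would also
force $s/(e^s-1)$ to be an exponential polynomial. In the remaining cases $U$
defines a family of algebras over the affine line, which is trivial.

The last step follows \cite{AMSZ,Abe}. The second has finite-dimensional
predecessors. Gubarev \cite{Gub} studies a Rota--Baxter operator through the powers
of its value at $1$. Goncharov and Gubarev \cite[Theorem 6]{GG} pair the unit with
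products in a double to exclude certain Rota--Baxter operators of non-zero weight
on matrix algebras. For complex matrix algebras and solutions depending on $x-y$,
rationality is due to Polishchuk \cite{Pol}.

Section \ref{sec:assoc} deduces the associative classification.

\begin{maintheorem}\label{thmC}
Let $A=\mathrm M_m(\Bbbk)$ with $\Bbbk$ algebraically closed of characteristic $0$.
Let $(A\ps,\delta)$ be a topological associative $D$-bialgebra whose double is not
isomorphic to that of $(A\ps,0)$. Then $\delta$ is isomorphic to $\delta_r$, where
$r$ is the rational or the quasi-rational solution attached to an associative
Stolin pair of class $l\in\{0,\dots,m-1\}$. Every solution \eqref{eq:r} is
equivalent to such an $r$.
\end{maintheorem}

Beyond textbook material, we use Steinberg's theorem on Galois cohomology, once, in
Lemma \ref{lem:line}. The original proof also depends on it, through \cite{Pia}.

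\subsection*{Notation and conventions}
The field $\Bbbk$ has characteristic $0$, and $K=\Bbbk\ls$. The algebra $A$ is
central simple of finite dimension $d$ and need not be associative. The form $\beta$
is a \emph{metric}: it is symmetric and non-degenerate, and
$\beta(ab,c)=\beta(a,bc)$. We keep the letter $\beta$ after extending scalars. Left
and right multiplication by $a$ are denoted by $L_a$ and $R_a$. They are adjoint
with respect to $\beta$, so they have the same trace.

The symbol $r^{ij}$ means $r(z_i,z_j)$, with its two tensor factors in positions $i$
and $j$, and $a^{(i)}$ means $a$ in position $i$. Factors in the same position are
multiplied in the order written. With two variables, $(z_1,z_2)=(x,y)$.

\section{Manin triples and admissible algebras}\label{sec:setting}

\subsection{Non-degenerate topological $D$-bialgebras}
Let $\delta\colon A\ps\to(A\otimes A)[\![x,y]\!]$ be continuous and linear. It makes
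the continuous dual $A\ps^\vee$ an algebra. The \emph{double} is
$A\ps\oplus A\ps^\vee$, with the unique product for which both summands are
subalgebras and the evaluation pairing is a metric. The category in which the double
lies will matter only in Section \ref{sec:assoc}.

Fix $n\ge0$ and $\lambda\in\Bbbk\ps^\times$. Put $K_n=K\times\Bbbk[z]/(z^n)$ and
define $\theta\colon K_n\to\Bbbk$ by
\begin{equation}\label{eq:theta}
\theta(f_1,f_2)=\res\,(f_1-f_2)\omega,\qquad \omega=\frac{dz}{z^n\lambda(z)}.
\end{equation}
The algebra $D_n(A)=A\otimes K_n$ has the metric
$\langle a,b\rangle=\theta(\beta(a,b))$. The diagonal copy of $A\ps$ is Lagrangian,
and the metric identifies $D_n(A)/A\ps$ with $A\ps^\vee$.

A \emph{Manin triple} will mean a decomposition
\[
D_n(A)=A\ps\oplus W
\]
in which $W$ is an isotropic subalgebra. Then $W^\perp=W$. The triple determines a
map $\delta$ with double $D_n(A)$ by
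$\langle\delta(a),w\otimes w'\rangle=\langle a,ww'\rangle$ for $w,w'\in W$. The
\emph{non-degenerate} topological $D$-bialgebras are, up to isomorphism, those that
arise in this way.

\subsection{Admissible algebras}
Let $O\subseteq\Bbbk[z^{-1}]$ be a unital subalgebra of finite codimension. An
\emph{$O$-order} is a subalgebra $V\subseteq A\ls$ that is the $O$-span of a
$K$-basis. We call $(A,\beta)$
\begin{itemize}
\item \emph{admissible} if $\beta(V,V)\subseteq O$ for every such $O$ and $V$;
\item \emph{strongly admissible} (for algebraically closed $\Bbbk$) if in addition
$V/\mathfrak mV\cong A$ whenever $V$ is a $\Bbbk[z^{-1}]$-order and $\beta$ is
non-degenerate on $V$ modulo the maximal ideal $\mathfrak m$.
\end{itemize}

In \cite{Abe} the same conditions are imposed on all ringed lattices $(O,V)$,
locally at each maximal ideal where $V$ is free. There $V$ is any subalgebra for
which $V\cap A\ps$ and $A\ls/(V+A\ps)$ are finite-dimensional, and $O$ has finite
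codimension in $\{f\in K\mid fV\subseteq V\}$. An $O$-order is of this kind, because
it equals $g(A\otimes O)$ with $g\in\GL_d(K)$. So every (strongly) geometrically
admissible algebra is (strongly) admissible.

A \emph{trace form} on $A$ is a linear combination of the bilinear forms
\begin{equation}\label{eq:traceforms}
\tr(X_aY_b),\quad \tr(X_a)\tr(Y_b),\quad \tr X_{ab},\quad \tr X_{ba}
\qquad(X,Y\in\{L,R\}).
\end{equation}

\begin{proposition}\label{prop:trace}
The algebra $(A,\beta)$ is admissible if and only if $\beta$ is a trace form.
\end{proposition}

The ``if'' part is seen by computing traces in an $O$-basis of $V$. The converse
only serves to cover the abstract hypothesis of \cite{Abe}. It is not needed for the
following examples.

\subsubsection{Examples}
As $A$ is central simple, its metric is unique up to a scalar. It is a multiple of
$\tr(L_aL_b)$ for Lie algebras, and of $\tr L_{ab}$ for associative and Jordan
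algebras. So these algebras are admissible.

Now let $\Bbbk$ be algebraically closed and let $A$ be associative or Jordan. A
fibre $A'=V/\mathfrak mV$ on which $\tr L_{ab}$ is non-degenerate is semisimple. By
Wedderburn's principal theorem (see \cite{Pen} for Jordan algebras), its
finite-dimensional square-zero extensions split. Hence its first-order deformations
are trivial, and its $\GL_d$-orbit is open among the associative, respectively
Jordan, products on $\Bbbk^d$. Since $V$ becomes $A\ls$ over $K$, the algebra $A'$
lies in the closure of the orbit of $A$. The two orbits therefore meet, and $A$ is
strongly admissible.

\subsubsection{Proof of Proposition \ref{prop:trace}}
Let $(A,\beta)$ be admissible, with product $\mu\in H=\Hom(A\otimes A,A)$. Write
$\mu^g(a,b)=g^{-1}\mu(ga,gb)$ and $\beta^g(a,b)=\beta(ga,gb)$. We claim that for
$g_1,\dots,g_p\in\SL(A)$ and $c_i\in\Bbbk$,
\begin{equation}\label{eq:relations}
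\sum c_i\,\mu^{g_i}\otimes\mu^{g_i}=0\quad\Longrightarrow\quad
\sum c_i\,\beta^{g_i}=0 .
\end{equation}

Put $u=z^{-1}$. Choose $g\in\SL_d(\Bbbk[u])$ with $g(i)=g_i$, by writing each $g_i$
as a product of elementary matrices and interpolating their entries. Let
$C\subseteq\Bbbk[u]$ be the $\Bbbk$-span of the structure constants of $\mu^g$, and
let $C^2$ be the span of their pairwise products. For $m\ge1$,
\[
O=\Bbbk+u^mC+u^{2m}C^2+u^{3m}\Bbbk[u]
\]
is a ring, and the $O$-span of $u^mgA$ is an $O$-order. Hence
$u^{2m}\beta^g(A,A)\subseteq O$. If $m$ exceeds all degrees occurring in $C$, $C^2$
and $\beta^g(A,A)$, this says that $\beta^g(A,A)\subseteq C^2$. By the premise of
\eqref{eq:relations}, the functional $f\mapsto\sum c_if(i)$ vanishes on $C^2$. This
proves the claim.

Thus $\mu^g\otimes\mu^g\mapsto\beta^g$ defines an $\SL(A)$-equivariant linear map on
a submodule of $H\otimes H$. By complete reducibility it extends equivariantly to
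$H\otimes H$. The extension is $\GL(A)$-equivariant, since a scalar $c$ acts by
$c^2$ on both sides. By the first fundamental theorem of invariant theory, such a
map is a linear combination of index contractions. The contractions of
$\mu\otimes\mu$ are the forms \eqref{eq:traceforms}. \qed

\section{Categorization of the doubles}\label{sec:doubles}

From now on $(A,\beta)$ is admissible. The following statement contains Theorem
\ref{thmA}.

\begin{theorem}\label{thm:doubles}
Every Manin triple has $n\le2$. In a suitable coordinate $z$, the form $\omega$ is
$dz$, $c\,dz/z$ or $dz/z^2$.
\end{theorem}

The constant $c=\res\omega$ can be removed by rescaling $\beta$.

\subsection{The first projection of $W$}
Let $U\subseteq A\ls$ be the image of $W$. We take orthogonal complements in $A\ls$
with respect to $\res\beta(a,b)\omega$, and in $K$ with respect to $\res fg\omega$.
The subalgebra $U$ satisfies
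\begin{equation}\label{eq:U}
U+A\ps=A\ls,\qquad U^\perp\times0\subseteq W,\qquad \dim(U\cap A\ps)<\infty .
\end{equation}
The first property is clear, and it shows that $U$ contains a $K$-basis of $A\ls$.
The second follows from $W^\perp=W$, and it gives $U^\perp\subseteq U$. For the
third, note that $W\cap(A\ps\times A[z]/z^nA[z])$ has dimension $nd$ and maps onto
$U\cap A\ps$.

\subsection{The trace ring}
Let $E=\{\phi\in\End_K(A\ls)\mid\phi U\subseteq U\}$. The \emph{trace ring}
$N\subseteq K$ is the $\Bbbk$-algebra generated by $\tr E$.

\begin{lemma}\label{lem:N}
We have $\beta(U,U)\subseteq N$, $\ N^\perp\subseteq N$ and $\ N\cap z\Bbbk\ps=0$.
\end{lemma}

\begin{proof}
The ring $E$ contains $L_a$ and $R_a$ for $a\in U$. Since $\beta$ is a trace form,
$\beta(U,U)\subseteq N$. So, as in \cite{Abe}, any $f\in N^\perp$ satisfies
$fU\subseteq U^\perp\subseteq U$. Then $f\in E$, and $f=\tr(f)/d\in N$.

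For the last claim put $m=d^2$ and consider the Capelli polynomial
\[
P(x_1,\dots,x_m;y_0,\dots,y_m)=\sum_{\sigma\in S_m}\operatorname{sgn}(\sigma)\,
y_0x_{\sigma(1)}y_1\cdots x_{\sigma(m)}y_m .
\]
It does not vanish on $\mathrm M_d(K)$. Indeed, let the $x_i$ be the distinct matrix
units, and choose matrix units $y_i$ so that only the term $\sigma=\mathrm{id}$
survives. By the density theorem, the multiplications of the central simple algebra
$A$ generate $\End(A)$. As $U$ contains a $K$-basis, $E$ spans $\mathrm M_d(K)$ over
$K$. So the $\Bbbk$-span $J\subseteq E$ of the values of $P$ on $E$ is non-zero.

As a function of the $x_i$, the polynomial $P$ is an alternating $m$-linear map on
the $m$-dimensional space $\mathrm M_d(K)$. Left multiplication by $\phi$ has trace
$d\tr\phi$ on this space. Therefore
\[
\sum_{i=1}^mP(x_1,\dots,\phi x_i,\dots,x_m;y)=d\,\tr(\phi)\,P(x;y),
\]
which gives $NJ\subseteq J$. Pick $0\ne a\in JU$, so that $Na\subseteq U$. If
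$0\ne f\in N\cap z\Bbbk\ps$, the elements $f^ja$ with $j$ large are linearly
independent and lie in $U\cap A\ps$. This contradicts \eqref{eq:U}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:doubles}}
The linear functionals on $K$ that vanish on $z^j\Bbbk\ps$ are the maps
$g\mapsto\res fg\omega$ with $f\in z^{n-j}\Bbbk\ps$. Hence
\begin{equation}\label{eq:duality}
N+z^j\Bbbk\ps=K\iff N^\perp\cap z^{n-j}\Bbbk\ps=0 .
\end{equation}
By Lemma \ref{lem:N} we have $z\notin N+z^2\Bbbk\ps$. So $N^\perp\subseteq N$
contains a non-zero $f\in z^{n-2}\Bbbk\ps$, and the same lemma gives $n\le2$. If
$n=2$, then $f$ is a constant, so $\res\omega=0$.

Thus $\omega=dv$ for $n=0$ and $\omega=-d(1/v)$ for $n=2$, where $v$ is a local
parameter. For $n=1$ write $\omega=c(dz/z+dg)$ with $g\in z\Bbbk\ps$, and take
$v=ze^g$. \qed

\begin{remark}
The bound $n\le2$ alone follows even more quickly from leading coefficients, which
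\cite{MSZ} also uses. Let $A_j$ be the space of $z^j$-coefficients of
$U\cap z^jA\ps$, so that $A_j=A$ for $j<0$. The kernel of the surjection that proves
the third part of \eqref{eq:U} is isotropic in $A[z]/z^nA[z]$. Hence
$\sum_{j\ge0}\dim A_j\ge nd/2$. Admissibility, applied to the order
$\sum_jA_jz^j\Bbbk[z^{-1}]$, gives $\beta(A_i,A_j)=0$ for $i+j>0$. So $A_j=0$ for
$j\ge2$ and $\dim A_0+\dim A_1\le d$.
\end{remark}

\section{Manin triples and the classical Yang--Baxter equation}\label{sec:cybe}

The correspondence below is known; see \cite[Section 5]{Abe} and the references
there. We include a proof by residues.

\begin{proposition}\label{prop:dictionary}
For fixed $n$ and $\lambda$, the solutions \eqref{eq:r} of the $A$-CYBE are in
bijection with the Manin triples. The triple of $r$ determines $\delta_r$. If
$\lambda=1$ and $U\subseteq z^jA[z^{-1}]$ for some $j$, then $t$ is a polynomial.
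\end{proposition}

\subsection{Proof of Proposition \ref{prop:dictionary}}
The element $z-y$ is invertible in $K_n(\!(y)\!)$, and
\[
\kappa(z,y):=\frac{\lambda(z)y^n}{z-y}
=\lambda(z)\Big(\sum_{k\ge n}(z^{n-1-k},0)\,y^k
-\sum_{0\le k<n}(0,z^{n-1-k})\,y^k\Big).
\]
Let $G$ be the product of a power series in $z,z_1,z_2,z_3$ with some of the three
factors $\kappa_i=\kappa(z,z_i)$. Applying $\theta$ in the variable $z$, we have
\begin{equation}\label{eq:residue}
\theta(G)=\sum_i\res_{z=z_i}G\omega .
\end{equation}
Here the $i$-th residue is obtained by deleting $\kappa_i$ and setting $z=z_i$, and
it is zero if $\kappa_i$ is absent. For at most one factor, \eqref{eq:residue} is
read off from the expansion of $\kappa$. The general case follows by induction from
$(z_i-z_j)\kappa_i\kappa_j=\lambda(z)(z_j^n\kappa_i-z_i^n\kappa_j)$.

Let $e_i$ run through the monomials $bz^k$, where $k\ge0$ and $b$ lies in a basis of
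$A$. Expand any series \eqref{eq:r} as $r=\sum_ir_i(x)\otimes e_i(y)$ with
$r_i\in D_n(A)$. For $a\in A\ps$, formula \eqref{eq:residue} and the cyclic symmetry
of $\beta(a,bc)$ give
\begin{align}
\sum\langle a,r_i\rangle\,e_i&=a,\label{eq:d1}\\
\sum\langle r_i,r_j\rangle\,e_i\otimes e_j&=r^{12}+r^{21},\label{eq:d2}\\
\sum\langle a,r_ir_j\rangle\,e_i\otimes e_j
&=r^{12}a(x)^{(1)}+a(y)^{(2)}r^{21},\label{eq:d3}\\
\sum\langle r_i,r_kr_j\rangle\,e_i\otimes e_j\otimes e_k
&=r^{13}r^{12}+r^{21}r^{23}+r^{32}r^{31}.\label{eq:d4}
\end{align}

By \eqref{eq:d1}, the $r_i$ span a complement $W$ of $A\ps$ and form its basis dual
to the $e_i$. Varying $t$ changes the $r_i$ by arbitrary elements of $A\ps$, so
every complement arises exactly once. By \eqref{eq:d2}, $W$ is isotropic if and only
if $r^{21}=-r^{12}$. In that case $W=W^\perp$, so \eqref{eq:d4} shows that $W$ is a
subalgebra if and only if \eqref{eq:cybe} holds. Then \eqref{eq:d3} gives
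$\delta=\delta_r$.

It remains to see that \eqref{eq:cybe} implies $r^{21}=-r^{12}$. Multiply it by
$z_1-z_3$ and set $z_1=z_3$. Using $\gamma a^{(1)}=a^{(2)}\gamma$, we get
$(r^{32}+r^{23})\gamma^{13}=0$. Since $aA\ne0$ for $0\ne a\in A$, the first factor
vanishes.

Finally, let $\lambda=1$. The first component of $r_i$ is the $e_i$-coefficient of
$t$ plus an element of $z^{-1}A[z^{-1}]$. So the bound on $U$ bounds the degree of
$t$ in $x$. As $t^{12}+t^{21}=\frac{x^n-y^n}{x-y}\gamma$, the degree in $y$ is
bounded too. \qed

\subsection{Equivalence of solutions}
Let $\varphi$ be a $\Bbbk\ps$-algebra automorphism of $A\ps$ and let
$v\in z\Bbbk\ps^\times$. The solutions $r$ and
$(\varphi(x)\otimes\varphi(y))\,r(v(x),v(y))$ are called \emph{equivalent}.

Being a trace form, $\beta$ is preserved by $\varphi$. Hence
$\Phi(a)=\varphi(z)a(v(z))$ is an automorphism of $D_n(A)$ that carries the metric
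of $\omega$ to that of $v^*\omega$. It maps a Manin triple to a Manin triple with an
isomorphic bialgebra. It also respects dual bases, so it replaces $r$ by the
equivalent solution $(\Phi\otimes\Phi)r$. We may therefore apply such maps freely.

\section{Refined categorization for unital algebras}\label{sec:unital}

This section proves Theorem \ref{thmB}. Let $\Bbbk$ be algebraically closed, let $A$
be unital, and fix a Manin triple. Put $\tau(a)=\beta(a,1)$. Setting $b=1$ in
\eqref{eq:traceforms} shows that $\tau(a)$ is a fixed multiple of $\tr L_a$. The
multiple is non-zero because $\beta$ is non-degenerate. Hence
\begin{equation}\label{eq:tau}
\tau(1)\ne0\qquad\text{and}\qquad\tau(U)\subseteq N .
\end{equation}

\subsection{The trace ring is a polynomial ring}

\begin{lemma}\label{lem:poly}
We have $N=\Bbbk[u]$ for a series $u$ with a simple pole, and $\omega=du/q(u)$ for a
polynomial $q$ of degree $2-n$.
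\end{lemma}

\begin{proof}
Let $f\in N^\perp\cap z^n\Bbbk\ps$. Then $f1\in U^\perp$ by \eqref{eq:tau}. So
$(f1,0)$ lies both in $W$ and in the diagonal, and $f=0$. By \eqref{eq:duality},
$N+\Bbbk\ps=K$. Thus $N$ contains some $u$ with a simple pole, and $N=\Bbbk[u]$
because $N\cap z\Bbbk\ps=0$.

Put $q=du/\omega\in K$. Since $\res u^j\,du=0$ for $j\ge0$, we have
$q\in N^\perp\subseteq\Bbbk[u]$. The valuation of $q$ is $n-2$.
\end{proof}

\subsection{Absence of simple roots}

\begin{lemma}\label{lem:roots}
The polynomial $q$ has no simple root.
\end{lemma}

\begin{proof}
Suppose it has one. After an affine change of $u$, either $n=0$ and $q=cu(u-1)$, or
$n=1$ and $q=c(u-1)$. Put $\xi=(u,0)\in K_n$. The point $z=0$ is $u=\infty$. So in
both cases the residue theorem gives, for every polynomial $p$,
\begin{equation}\label{eq:difference}
\theta(p(\xi))=\res_{u=\infty}\frac{p(u)-p(0)}{q(u)}\,du=\frac{p(0)-p(1)}{c}.
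\end{equation}

Choose $h\in A\ps$ with $w=\xi1+h\in W$. Then $u1+h\in U$, so $L_h$ preserves
$N1+NU$. By \eqref{eq:tau}, each $\tau(L_h^j1)$ lies in $N\cap\Bbbk\ps=\Bbbk$, and
so equals its value at $z=0$. With a formal variable $s$, the Jordan normal form of
$L_{h(0)}$ now gives a finite sum
\[
F(s):=\tau(e^{sL_h}1)=\tau(e^{sL_{h(0)}}1)
=\sum_{\alpha\in\Bbbk}f_\alpha(s)e^{\alpha s},\qquad f_\alpha\in\Bbbk[s].
\]

We have $\langle1,1\rangle=0$. For $j\ge2$ we also have
$\langle1,L_w^j1\rangle=\langle w,L_w^{j-1}1\rangle=0$, since $W$ is an isotropic
subalgebra. As $L_w=\xi+L_h$, formula \eqref{eq:difference} yields
\[
s\langle1,w\rangle=\langle1,e^{sL_w}1\rangle=\theta(e^{s\xi})F(s)
=\frac{1-e^s}{c}\,F(s).
\]
Since $F(0)=\tau(1)$, this reads
\[
(e^s-1)F(s)=\tau(1)\,s .
\]
The series $e^{\alpha s}$ are linearly independent over $\Bbbk[s]$, so we may replace
each of them by $1$ in this identity. We obtain $0=\tau(1)s$, contrary to
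\eqref{eq:tau}.
\end{proof}

\subsection{Algebras over the affine line}
We use Steinberg's theorem \cite[Theorem 1.9]{Ste}: over a perfect field of
cohomological dimension at most $1$, every torsor under a connected linear algebraic
group has a rational point. By Tsen's theorem it applies to $\Bbbk(z)$. The next
lemma and its proof are standard; compare \cite{Pia}.

\begin{lemma}\label{lem:line}
Let $B$ be a $\Bbbk[z]$-algebra, free of rank $d$, with $B/(z-c)B\cong A$ for all
$c\in\Bbbk$. Then $B\cong A[z]$.
\end{lemma}

\begin{proof}
Let $G=\operatorname{Aut}(A)$. The structure constants of $B$ define a morphism from
$\mathbb A^1$ to the orbit $\GL(A)/G$ of the product of $A$. We have to lift it to
$\GL(A)$.

It lifts to $\GL(A)/G^\circ$, because finite \'etale covers of $\mathbb A^1$ are
trivial. Let $G'$ be a Borel subgroup of $G^\circ$. By Steinberg's theorem the
morphism lifts generically to $\GL(A)$, and hence to $\GL(A)/G'$. The latter lift
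extends to all of $\mathbb A^1$, since $\GL(A)/G'\to\GL(A)/G^\circ$ is proper.
Finally, $G'$ is an iterated extension of copies of $\mathbb G_a$ and $\mathbb G_m$,
whose torsors on $\mathbb A^1$ are trivial. So the morphism lifts to $\GL(A)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{sec:proofB}
By Lemmas \ref{lem:poly} and \ref{lem:roots}, either $n=0$ and $q$ has a double root,
or $n=2$ and $q$ is constant. After an affine change of $u$ we have
$\omega=-du/u^2$ or $\omega=-du$. Taking $1/u$ as the new coordinate $z$, we get
\[
n\in\{0,2\},\qquad\lambda=1,\qquad N=\Bbbk[z^{-1}].
\]

\subsubsection{The normal form}
Let $V=NU$ and $V^\#=\{a\in A\ls\mid\beta(a,V)\subseteq N\}$. Then
$V\subseteq V^\#$. So $V$ lies between the $N$-span of a $K$-basis in $U$ and the
$N$-span of the dual basis. Hence $V$ is an $N$-order. Since
$\res z^{-2}N\omega=0$, we have
\[
z^{-2}V^\#\subseteq U^\perp\subseteq V .
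\]
Thus $\beta$ is perfect on the $\Bbbk[z,z^{-1}]$-algebra $\Lambda=\Bbbk[z,z^{-1}]V$.
Strong admissibility gives $\Lambda/(z-c)\Lambda\cong A$ for all $c\ne0$.

Put $B=\Lambda\cap A\ps$, and let $v_1,\dots,v_d$ be an $N$-basis of $V$. For large
$j$, the module $A\ps$ lies between $\sum z^{j}\Bbbk\ps v_i$ and
$\sum z^{-j}\Bbbk\ps v_i$. So $B$ lies between $\sum z^j\Bbbk[z]v_i$ and
$\sum z^{-j}\Bbbk[z]v_i$. Hence $B$ is free of rank $d$ over $\Bbbk[z]$, and
$B[z^{-1}]=\Lambda$. Evaluation at $0$ embeds $B/zB$ in $A$, and it is onto by
dimension. All fibres of $B$ are therefore isomorphic to $A$.

Lemma \ref{lem:line} provides an isomorphism $\varphi\colon A[z]\to B$. Its
$\Bbbk\ps$-linear extension is bijective modulo $z$, so it is an automorphism of
$A\ps$. After applying $\varphi^{-1}$ we have $\Lambda=A[z,z^{-1}]$. As $V$ is
finitely generated over $N$,
\begin{equation}\label{eq:bounded}
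U\subseteq V\subseteq z^jA[z^{-1}]\qquad\text{for some }j\ge0 .
\end{equation}
By Proposition \ref{prop:dictionary}, $r$ is now rational if $n=0$ and
quasi-rational if $n=2$. The two cases exclude each other, since $D_2(A)$ has a
non-zero square-zero ideal and $D_0(A)$ has none.

\subsubsection{The trigonometric cases}
A quasi-trigonometric solution has $n=1$ by definition, so none exists.

A trigonometric solution in the sense of \cite{Abe} has $n=0$ and $\lambda=1$, and
$(e^{x-y}-1)r$ is a Laurent polynomial in $e^{x/m}$ and $e^{y/m}$ for some $m$. By
the above, it would be equivalent to a rational solution. The coordinate change
preserves $dz$, so it is the identity, and $\varphi$ preserves $\tau$. Hence
\[
(\tau\otimes\tau)\,r(x,0)\in\tau(1)x^{-1}+\Bbbk[x].
\]
This non-constant rational function of $x$ would be a rational function of
$e^{x/m}$. But $x$ and $e^{x/m}$ are algebraically independent. \qed

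\section{Classification in the associative case}\label{sec:assoc}

Let $\Bbbk$ be algebraically closed, $A=\mathrm M_m(\Bbbk)$ and
$\beta(a,b)=\tr(ab)$.

\subsection{Associative doubles}
The next statement appears in \cite{Abe}, where it rests on the classification of
trace extensions in \cite{MSZ}. We prove it directly.

\begin{proposition}\label{prop:nondeg}
If the double $D$ of $(A\ps,\delta)$ is associative, then either $\delta$ is
non-degenerate or $D$ is isomorphic to the double of $(A\ps,0)$.
\end{proposition}

\begin{proof}
For $f\in D$ we have $1f-f\in A\ps^\perp=A\ps$, so $1f-f=1(1f-f)=0$. Likewise
$f1=f$. Hence $D=A\otimes Z$, where $Z$ is the centralizer of $A$. The functional
$\langle1,\cdot\rangle$ vanishes on commutators, so it equals $\tr\otimes\theta$ for
a trace $\theta$ on $Z$. The subring $\mathfrak o=\Bbbk\ps$ of $Z$ is Lagrangian for
$\theta(fg)$, and $Z/\mathfrak o\cong\mathfrak o^\vee\cong K/\mathfrak o$ as a left
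$\mathfrak o$-module.

Let $g\in\mathfrak o$ and $f\in Z$. Then $[g,f]\in\mathfrak o^\perp=\mathfrak o$,
and $z^j[g,f]=[g,z^jf]=0$ for large $j$. So $\mathfrak o$ is central. Any two
elements of $Z$ lie in some $\mathfrak o+\mathfrak of$, so $Z$ is commutative.

The $z$-torsion ideal $I\subseteq Z$ embeds in $K/\mathfrak o$. The ring $Z/I$ lies
between $\mathfrak o$ and $K$, so it is one of the two. If $Z/I=\mathfrak o$, then
$I\cong K/\mathfrak o$ is torsion and divisible, whence $I^2=0$. Then $A\otimes I$
is an isotropic complement of $A\ps$ with zero product, and $D$ is the double of
$(A\ps,0)$.

If $Z/I=K$, then $I$ is a proper submodule of $K/\mathfrak o$, so it has finite
dimension $n$ and $z^nI=0$. Hence $Z=z^nZ\times I$ with $z^nZ\cong K$. As
$Z=\mathfrak o+z^nZ$, the ring $I$ is $\mathfrak o/(z^n)$. So $Z=K_n$, with
$\mathfrak o$ embedded diagonally. Since $\theta(\mathfrak o)=0$, we have
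$\theta(f_1,f_2)=\res(f_1-f_2)\omega$ with $\omega\in z^{-n}\mathfrak o\,dz$. The
valuation of $\omega$ is exactly $-n$, because
$(z^{n-1},0)\notin\mathfrak o=\mathfrak o^\perp$. This is \eqref{eq:theta}.
\end{proof}

\subsection{Stolin pairs}
This subsection is Stolin's linear algebra \cite{Sto}, in the associative form of
\cite{Agu,Abe}. Let $P_l\subseteq A$ consist of the block upper triangular matrices
with diagonal blocks of sizes $m-l$ and $l$. An \emph{associative Stolin pair of
class $l$} is a subalgebra $S\subseteq A$ with a skew-symmetric form $\chi$, such
that $S+P_l=A$, the form $\chi$ is non-degenerate on $S\cap P_l$, and
\begin{equation}\label{eq:cocycle}
\chi(a_1,a_2a_3)+\chi(a_2,a_3a_1)+\chi(a_3,a_1a_2)=0\qquad(a_i\in S).
\end{equation}

Equip $A[\epsilon]$, where $\epsilon^2=0$, with the $\epsilon$-coefficient of
$\beta$. Its Lagrangian subspaces correspond to the subspaces $S\subseteq A$ with a
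skew-symmetric form $\chi$, through
\[
Y(S,\chi)=\{a+\epsilon b\mid a\in S,\ \beta(b,\cdot)|_S=\chi(a,\cdot)\}.
\]
The space $Y=Y(S,\chi)$ is a subalgebra if and only if
\[
\beta(b_1,a_2a_3)+\beta(b_2,a_3a_1)+\beta(b_3,a_1a_2)=0
\qquad\text{for all }a_i+\epsilon b_i\in Y.
\]
The case $a_3=0$ says that $S$ is a subalgebra, and the general case is then
\eqref{eq:cocycle}.

Consider the Lagrangian subspace $Q_l=P_l+\epsilon P_l^\perp$. The projection
$Y\cap Q_l\to A$ has kernel $\epsilon(S+P_l)^\perp$, and its image is the radical of
$\chi$ on $S\cap P_l$. So Stolin pairs of class $l$ correspond exactly to Lagrangian
subalgebras complementary to $Q_l$.

\subsection{Proof of Theorem \ref{thmC}}
By Proposition \ref{prop:nondeg} and Subsection \ref{sec:proofB}, we may assume that
$n\in\{0,2\}$, that $\lambda=1$, and that \eqref{eq:bounded} holds. The $V$-stable
module $N^m+VN^m$ lies between $N^m$ and $z^jN^m$, so it equals $gN^m$ with
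$g\in\GL_m(\Bbbk[z,z^{-1}])$. Birkhoff factorization gives
$g=g_+\operatorname{diag}(z^{k_1},\dots,z^{k_m})g_-$ with
$g_\pm\in\GL_m(\Bbbk[z^{\pm1}])$.

After conjugating by $g_+^{-1}$, the $(i,j)$ entries of $U$ lie in $z^{k_i-k_j}N$.
Since $U+A\ps=A\ls$, any two exponents differ by at most $1$. After a permutation we
therefore have, for some $l\in\{0,\dots,m-1\}$,
\[
U\subseteq V_l:=d_l^{-1}A[z^{-1}]d_l,\qquad
d_l=\operatorname{diag}(1,\dots,1,\underbrace{z,\dots,z}_{l}).
\]
Note that $V_l+A\ps=A\ls$ and $V_l\cap A\ps=P_l+zP_l^\perp$.

If $n=0$, then $z^{-2}V_l=V_l^\perp\subseteq W\subseteq V_l$. Conjugation by $d_l$,
followed by $z^{-1}\mapsto\epsilon$, identifies the metric algebra $V_l/z^{-2}V_l$
with $A[\epsilon]$. It sends $V_l\cap A\ps$ isomorphically onto $Q_l$. So $W$ is the
preimage of $Y(S,\chi)$ for a Stolin pair of class $l$.

If $n=2$, then $V_l=V_l^\perp\subseteq U^\perp$. By \eqref{eq:U}, $W=V_l\times Y$ for
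a Lagrangian subalgebra $Y$ of $A[z]/z^2A[z]=A[\epsilon]$. It is complementary to
the image $Q_l$ of $V_l\cap A\ps$. So again $Y=Y(S,\chi)$ for a Stolin pair of class
$l$.

Conversely, both constructions turn any Stolin pair into a Manin triple. By
Proposition \ref{prop:dictionary} the resulting solutions are rational and
quasi-rational respectively. They are, by definition, the solutions attached to
$(S,\chi)$. \qed

\end{document}
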